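\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Open Problem}

\title{A short solution to weighted independent domination\\ in $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted independent domination asks for a maximal independent set of least weight in a vertex-weighted graph.
Lozin, Malyshev, Mosca and Zamaraev solved it in polynomial time for $(P_5,\overline{P_5})$-free graphs and for
$(P_5,\overline{P_3+P_2})$-free graphs. We give a single short proof of both results. The proof never uses the second
forbidden graph. It therefore solves the problem for all $P_5$-free graphs, which answers a question of the same authors.
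\end{abstract}

\section{Introduction}

In \textsc{weighted independent domination} (WID), we are given a graph with weights on its vertices, and we look for
a maximal independent set whose total weight is as small as possible. Even with unit weights, the problem is NP-hard
for line graphs \cite{YG} and for sat-graphs \cite{Zve}. For chordal graphs, it is polynomial with unit weights
\cite{Far82} and NP-hard with arbitrary ones \cite{Chang}.

Polynomial-time algorithms are available for $2K_2$-free graphs, which have few maximal independent sets \cite{BY,Far89},
for $(P_2+P_3)$-free graphs \cite{LMMZ20}, and for a number of subclasses of $P_5$-free graphs \cite{LMP}.
The main result of Lozin, Malyshev, Mosca and Zamaraev \cite{LMMZ} adds two such subclasses, each with its own argument.
\begin{itemize}
\item For $(P_5,\overline{P_5})$-free graphs, they show that a prime graph containing a $2K_2$ has a clique separator,
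and they find in such a separator a vertex on which it is safe to branch. They then alternate branching with modular
decomposition until only $2K_2$-free graphs remain.
\item For $(P_5,\overline{P_3+P_2})$-free graphs, they extend the first result by a theorem from \cite{LMP},
analyse the neighbourhood of a certain eight-vertex subgraph, and eliminate the copies of this subgraph by a
transformation of the graph and its weights.
\end{itemize}
They leave the case of all $P_5$-free graphs as an open problem. We know of no later solution to it, and of no simpler
proof for either subclass.

In this paper, we solve WID for $P_5$-free graphs in time $O(n^6)$, and so obtain both results at once. There are two steps.
First, every maximal independent set of a $P_5$-free graph with an edge consists of a set determined by one edge $uv$
and a freely chosen maximal independent set among the common non-neighbours of $u$ and $v$ (Lemma~\ref{lem:edge}).
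Second, if modules are contracted before this rule is applied, then each new subproblem is described by the last edge
used, regardless of the earlier ones (Lemma~\ref{lem:local}). Hence there are only polynomially many subproblems.
The only tool taken without proof is modular decomposition, which is also used in \cite{LMMZ}.

Several ingredients have appeared before. Describing maximal independent sets through the non-neighbours of an edge goes
back to Farber's argument for $2K_2$-free graphs \cite{Far89}; see also \cite{LM}. Modular decomposition was applied
to WID in \cite{BL}, and it was combined with antineighbourhoods of vertices in \cite{LMMZ}. The argument for
Lemma~\ref{lem:local} is in essence the $P_5$-free case of the neighbourhood decomposition lemma of Grzesik,
Klimo\v{s}ov\'a, Pilipczuk and Pilipczuk \cite{GKPP}, which describes the neighbours of a connected set by means of
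an edge between two of its modules. Our contribution is the exact rule of Lemma~\ref{lem:edge} and the recursion
obtained from the two lemmas together.

The main proof occupies Section~\ref{sec:P5}. Section~\ref{sec:NP}, which is independent of it, briefly reproves the one
remaining result of \cite{LMMZ}, a hardness theorem. Section~\ref{sec:end} contains some remarks.

\medskip
Graphs are finite and simple. We write $N(v)$ for the set of neighbours of a vertex $v$, and $G[X]$ for the subgraph of $G$
induced by $X$. Connected components are identified with their vertex sets. The chordless path and cycle on $k$ vertices are
$P_k$ and $C_k$, a bar denotes complementation, and $+$ denotes disjoint union. A graph is \emph{$H$-free} if none of its
induced subgraphs is isomorphic to $H$. A vertex outside a set $X$ \emph{distinguishes} $X$ if it is adjacent to some,
but not all, vertices of $X$.

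An independent set is maximal exactly when it is \emph{dominating}, that is, when each vertex outside it has a neighbour in it.
The least weight of an independent dominating set of $G$ under a weight function $w$ is denoted by $id_w(G)$. In the graph
with no vertices, the empty set is independent dominating and has weight $0$. Weights may have either sign, and adding or
comparing two weights counts as one step.

\section{An NP-hardness result}
\label{sec:NP}

A \emph{sat-graph} is a graph whose vertex set splits into a clique and a set inducing a perfect matching, with no edge of
the matching in a triangle. The graph $Sun_3$ is obtained from a triangle by adding, for each of its edges, a new vertex
adjacent to the two ends of that edge. The proof below is a small variation on the one in \cite{LMMZ}. It uses the same
gadget, but starts from vertex cover, which makes the forbidden subgraphs easier to exclude.

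\begin{theorem}[\cite{LMMZ}]
WID is NP-hard for $(C_4,Sun_3)$-free sat-graphs.
\end{theorem}
\begin{proof}
Finding a minimum vertex cover of a triangle-free graph $F=(V,E)$ is NP-hard \cite{Pol}. Let $n=|V|$. Form a graph $G$ from
a clique $E$ and an independent set $V$ by joining each $e\in E$ to its two ends and attaching a new pendant vertex $v'$ to
each $v\in V$. This is a sat-graph.

An induced $C_4$ or $Sun_3$ has no pendant vertex, so it lies in $V\cup E$. An induced $C_4$ would contain a vertex of $V$,
whose two neighbours on the cycle would be adjacent; this is impossible. In an induced $Sun_3$, each vertex of degree two has
two adjacent non-neighbours, so it lies in $V$. These three vertices have pairwise common neighbours in $E$ and thus form
a triangle of $F$, which is also impossible.

Give weight $1$ to each $v'$, weight $2$ to each $v\in V$ and weight $2n+1$ to each $e\in E$. As $V$ is an independent
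dominating set of weight $2n$, an optimal set avoids $E$. The independent dominating sets avoiding $E$ are exactly the sets
$S\cup\{v':v\in V\setminus S\}$ with $S$ a vertex cover of $F$, and such a set has weight $n+|S|$.
\end{proof}

\section{WID in $P_5$-free graphs}
\label{sec:P5}

We describe two ways of decomposing an instance, show that together they produce few subproblems, and then give the
algorithm. The absence of $P_5$ is used only through the following well-known fact (compare \cite{CM,LMMZ}).

\begin{observation}\label{obs:path}
In a $P_5$-free graph, let $C$ induce a connected subgraph, and let $x,y,z$ be an induced path disjoint from $C$.
If $x$ and $y$ have no neighbours in $C$, then $z$ does not distinguish $C$.
\end{observation}
\begin{proof}
Otherwise, by connectivity, $C$ contains an edge $ab$ with $z$ adjacent to $a$ and not to $b$. Then $x,y,z,a,b$ is an induced $P_5$.
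\end{proof}

\subsection{Graph decompositions}

\subsubsection{Modular decomposition}

A \emph{module} of a graph $H$ is a non-empty set of vertices that no vertex distinguishes. It is \emph{proper} if it differs
from $V(H)$. If $H$ has at least two vertices, we define its \emph{parts} to be
\begin{itemize}
\item[--] the components of $H$, if $H$ is disconnected;
\item[--] the components of $\overline{H}$, if $\overline{H}$ is disconnected;
\item[--] the maximal proper modules of $H$, otherwise.
\end{itemize}
By Gallai's theorem \cite{Gal}, the parts form a partition of $V(H)$ into at least two modules.
The \emph{modular decomposition tree} of $H$ has root $V(H)$, and the children of a node $X$ with $|X|\ge 2$ are the parts of
$H[X]$. The tree has at most $2|V(H)|$ nodes, all of them modules of $H$, and it can be computed in linear time \cite{MS}.
Note that each component of $H$ is either the root or a child of the root.

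The standard way of using modules for WID \cite{BL} is as follows.

\begin{observation}\label{obs:quot}
Let $V(H)$ be partitioned into modules $M_1,\ldots,M_k$. Choose a representative $r_i\in M_i$ for each $i$, and put
$Q=H[\{r_1,\ldots,r_k\}]$ and $w'(r_i)=id_w(H[M_i])$. Then $id_w(H)=id_{w'}(Q)$.
\end{observation}
\begin{proof}
Two of the modules are joined by all possible edges or by none. Hence a set $I$ is independent dominating in $H$ if and only if
$\{r_i: I\cap M_i\ne\emptyset\}$ is independent dominating in $Q$ and each non-empty $I\cap M_i$ is independent dominating in
$H[M_i]$. Now minimize within each module separately.
\end{proof}

\subsubsection{Edge antineighbourhood decomposition}

For an ordered pair $(u,v)$ of adjacent vertices of a graph $H$, define
\begin{align*}
A_H(u,v)&=V(H)\setminus (N(u)\cup N(v)),\\
B_H(u,v)&=\{x\in N(u)\setminus N(v) : x \text{ has no neighbour in } A_H(u,v)\}.
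\end{align*}
The first set is the \emph{antineighbourhood} of the edge $uv$, and it contains neither $u$ nor $v$. The second set contains $v$.

\begin{definition}
The pair $(u,v)$ is \emph{admissible} in $H$ if $B_H(u,v)$ is an independent set.
\end{definition}

\begin{lemma}\label{lem:edge}
Let $H$ be a $P_5$-free graph with at least one edge. The independent dominating sets of $H$ are exactly the sets
$B_H(u,v)\cup J$, where $(u,v)$ is admissible and $J$ is an independent dominating set of $H[A_H(u,v)]$.
\end{lemma}
\begin{proof}
Given adjacent vertices $u,v$, write $A=A_H(u,v)$, $B=B_H(u,v)$ and $D=N(u)\setminus (N(v)\cup B)$.
The sets $N(v),A,B,D$ partition $V(H)$. We claim that
\begin{itemize}
\item[($*$)] if $J$ is an independent dominating set of $H[A]$, then every $z\in D$ has a neighbour in $J$.
\end{itemize}
Indeed, $z$ has a neighbour in some component $C$ of $H[A]$. By Observation~\ref{obs:path} applied to the path $v,u,z$,
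the vertex $z$ is adjacent to all of $C$. Since $J$ meets $C$, the claim follows.

Suppose that $(u,v)$ is admissible and $J$ is an independent dominating set of $H[A]$. Then $B\cup J$ is independent.
It is also dominating, because $v\in B$ is adjacent to all of $N(v)$, and every vertex of $(A\setminus J)\cup D$ has a neighbour in $J$.

Conversely, let $I$ be an independent dominating set of $H$. As $H$ has an edge, $I\neq V(H)$. Choose a vertex $u\notin I$ with
the fewest neighbours in $I$, and let $v$ be one of these neighbours. Put $J=I\setminus N(u)$. Since $I$ avoids $N(v)$, we have $J=I\cap A$.

Every vertex $x\notin I\cup N(v)$ has a neighbour in $J$, for otherwise
\[
N(x)\cap I\subseteq (N(u)\cap I)\setminus\{v\},
\]
contrary to the choice of $u$. It follows that $J$ is an independent dominating set of $H[A]$. It also follows that
$B\subseteq I$, as the vertices of $B$ lie outside $N(v)$ and have no neighbours in $J$. In particular, $(u,v)$ is admissible.
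Finally, $I$ avoids $D$ by ($*$), and so $I=B\cup J$.
\end{proof}

\subsubsection{Decomposition scheme}

From now on, $G$ is a $P_5$-free graph. Let $\mathcal F$ consist of all nodes of the modular decomposition trees of $G$ and of the
non-empty graphs $G[A_G(p,q)]$, where $pq\in E(G)$. These sets are our subproblems. The next lemma shows that no others are needed.

\begin{lemma}\label{lem:local}
Let $X\in\mathcal F$, and let $u,v$ be adjacent vertices in different parts of $G[X]$. Then $X\cap A_G(u,v)$ is a (possibly empty)
union of components of $G[A_G(u,v)]$.
\end{lemma}
\begin{proof}
Suppose not. Then some vertex $y\in A_G(u,v)\setminus X$ has a neighbour in $X\cap A_G(u,v)$. In particular, the adjacent vertices
$u,v$ have a common non-neighbour in $X$. So they lie in one component of $G[X]$ and in one component of its complement.
As they lie in different parts, the parts must be the maximal proper modules of $G[X]$. Thus no proper module of $G[X]$ contains both $u$ and $v$.

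The vertex $y$ distinguishes $X$, so $X$ is not a module of $G$. Hence $X$ is a module of $G[A_G(p,q)]$ for some edge $pq$,
and $y\notin A_G(p,q)$. Say $y$ is adjacent to $p$. Note that $p$ lies outside $X$ and has no neighbour in $X$.

Let $C$ be the component of $G[X\setminus N(y)]$ containing the edge $uv$. Since $y$ has a neighbour in $X$, we have $C\ne X$.
By the first paragraph, some vertex $z\in X\setminus C$ distinguishes $C$. This vertex is adjacent to $y$, as otherwise it would
belong to $C$. The induced path $p,y,z$ and the set $C$ now contradict Observation~\ref{obs:path}.
\end{proof}

\subsection{Application to WID}

\begin{theorem}\label{thm:main}
WID can be solved in time $O(n^6)$ for $P_5$-free graphs with $n$ vertices.
\end{theorem}
\begin{proof}
We compute $f(X)=id_w(G[X])$ for all $X\in\mathcal F$ in order of increasing size. This suffices, since $V(G)\in\mathcal F$.
For a single vertex, $f(\{x\})=w(x)$.

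Let $|X|\ge 2$. Let $Q$ be the subgraph induced by one representative of each part of $G[X]$, and let $w'$ assign the weight $f(M)$
to the representative of a part $M$. The parts are smaller members of $\mathcal F$, so $w'$ is known. By Observation~\ref{obs:quot},
$f(X)=id_{w'}(Q)$. If $Q$ has no edges, this equals $w'(V(Q))$. Otherwise, Lemma~\ref{lem:edge} gives
\[
f(X)=\min_{(u,v)}\Bigl( w'(B_Q(u,v))+id_{w'}(Q[A_Q(u,v)])\Bigr),
\]
where $(u,v)$ ranges over the admissible pairs of $Q$.

The part containing $u$ lies in $N(v)$, the part containing $v$ lies in $N(u)$, and no other part is distinguished by $u$ or $v$.
Hence the parts represented in $A_Q(u,v)$ partition $X\cap A_G(u,v)$. By Observation~\ref{obs:quot}, the last term above therefore
equals $id_w(G[X\cap A_G(u,v)])$. As $id_w$ is additive over components, Lemma~\ref{lem:local} yields
\begin{equation}\label{eq:rec}
f(X)=\min_{(u,v)}\Bigl( w'(B_Q(u,v))+\sum_{C} f(C)\Bigr),
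\end{equation}
where $C$ ranges over the components of $G[A_G(u,v)]$ contained in $X$. Each such $C$ belongs to $\mathcal F$, and it is smaller
than $X$ because it misses $u$. So all values on the right of \eqref{eq:rec} are already known.

There are $O(n^2)$ trees, each with $O(n)$ nodes and each built in time $O(n^2)$. Within one tree, two given vertices lie in different
children of at most one node. Hence $O(n^4)$ pairs $(u,v)$ are examined in total. For each of them, testing admissibility and
evaluating its term in \eqref{eq:rec} takes time $O(n^2)$. The total time is thus $O(n^6)$.

To obtain an optimal set as well as its weight, store one with each $X$. It is the union of the sets stored for the parts and
components that contribute to a minimum term of \eqref{eq:rec}, or for all the parts if $Q$ has no edges.
\end{proof}

The two algorithmic theorems of \cite{LMMZ} are special cases.

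\begin{corollary}
WID can be solved in polynomial time for $(P_5,\overline{P_5})$-free graphs and for $(P_5,\overline{P_3+P_2})$-free graphs.
\end{corollary}

\section{Concluding remarks and open problems}
\label{sec:end}

The obstacle to branching on a vertex in WID is that a discarded vertex still has to be dominated. In \cite{LMMZ}, the structure
of $(P_5,\overline{P_5})$-free graphs is analysed in order to find a vertex for which this happens automatically. In
Lemma~\ref{lem:edge}, the discarded vertices are dominated whichever set $J$ is chosen. This is why no structural analysis
and no second forbidden graph are needed.

Theorem~\ref{thm:main} allows negative weights. Deleting the vertices of non-positive weight and negating the other weights,
we can therefore find a maximum weight independent set of a $P_5$-free graph in time $O(n^6)$. The first polynomial-time algorithm
for that problem is due to Lokshtanov, Vatshelle and Villanger \cite{LVV}. It rests on minimal triangulations and potential
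maximal cliques, neither of which is used here.

As noted in \cite{LMMZ}, WID is NP-hard for $P_7$-free graphs, because they include all sat-graphs. Among classes defined by one
forbidden path, this leaves a single case of the question raised there. Our argument does not cover it, since
Observation~\ref{obs:path} fails.

\begin{problem}
Is WID solvable in polynomial time for $P_6$-free graphs?
\end{problem}

\end{document}
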